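\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openprob}[theorem]{Open Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\col}{col}
\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\cL{{\mathcal L}}
\newcommand\Ze{{\mathbf e}}
\newcommand\Mhat{\widehat{M}}
\newcommand\Nhat{\widehat{N}}
\newcommand\bmat[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{Chebyshev polynomials in two-reflection quantum walks \\ via time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
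\maketitle

\begin{abstract}
Many discrete-time quantum walks have a transition matrix $U$ that is a product of two reflections. Guo and Schmeits [\arxiv{2211.12841}] show that the compression of $U^t$ to the fixed space of one reflection is the $t$-th Chebyshev polynomial of the compression of $U$. We prove this without deriving a recurrence and without eigenvectors. Inverting $U^t$ only changes the sign of its off-diagonal blocks, and so the theorem is one block of the identity that defines the Chebyshev polynomials. The same symmetry gives short proofs of their theorems on perfect state transfer and periodicity in orientable maps.

\vspace{5pt}
\noindent\textit{Keywords: quantum walk, Chebyshev polynomials, perfect state transfer}

\noindent\textit{Mathematics Subject Classifications 2020: 05C50, 05C10, 81P45}
\end{abstract}

\tableofcontents

\section{Introduction}

A discrete-time quantum walk on a graph takes place on the arcs, while questions about state transfer concern the vertices. Chebyshev polynomials connect the two. The walks in this paper have transition matrix
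\[
U = (2WW^*-I)(2VV^*-I),
\]
where $V$ and $W$ have orthonormal columns. Examples are the Grover walk, the walks of Szegedy \cite{Sze} and the \textsl{vertex-face walk} of Zhan \cite{Zha}. The amplitudes for moving between columns of $V$ in $t$ steps are the entries of $B_t = V^*U^tV$. Guo and Schmeits \cite[Theorem 4.1]{GS} prove that
\begin{equation}\label{eq:main}
B_t = T_t(B_1),
\end{equation}
where $T_t$ is the Chebyshev polynomial of the first kind of degree $t$, and they base their study of state transfer in maps on this identity. For later applications, see \cite{GS2, BB}.

The earlier proofs of \eqref{eq:main} that we know are of two kinds. The first kind goes back to the spectral analysis in \cite{Sze} and is standard in work on qubitization \cite{LC}; see \cite[Appendix A]{KMM} or \cite[Appendix C]{WLCL}. One diagonalizes $B_1$, builds an invariant plane from each eigenvector, and computes that $U$ rotates this plane, with separate care for the eigenvalues $\pm1$. In the second kind, one expands factors of $U^t$ to find a three-term recurrence, checks the initial values and applies induction. Guo and Schmeits do this with an auxiliary sequence and two coupled recurrences. Apers and Sarlette \cite[Section 2.1]{AS} and Kubota and Segawa \cite[Lemma 3.1]{KS} need only one recurrence. Their arguments are written for particular walks but carry over to the general case, and they are the simplest earlier proofs that we know.

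Our main contribution is the proof of Theorem \ref{thm:cheb}, which obtains \eqref{eq:main} in full generality by inspection of a block matrix. The proofs in \cite{AS, KS} are already short, but they still have to relate consecutive times to each other. We dispense with that step, and hence with the initial values and the induction. The only product of reflections that we multiply out is $S(RS)S = SR$. The proof also shows why Chebyshev polynomials appear: the compression of $U^t$ is the restriction of its real part to an invariant subspace, so \eqref{eq:main} is the formula $\cos t\theta = T_t(\cos\theta)$ itself.

The ingredients are not new. That each reflection conjugates $U$ to its inverse is the dihedral relation, known in this subject as \textsl{chiral symmetry}; see Suzuki \cite[Section 2]{Suz}. The resulting block forms of the real and imaginary parts of $U$ are used in the index theory of quantum walks; see Tanaka \cite[Section 3]{Tan}. Writing an operator as the average of a unitary and its inverse is also a familiar device for the discrete wave equation, whose relation to quantum walks and Chebyshev polynomials is described by Apers and Miclo \cite{AM}, following Tao. Our observation is that the block form alone proves \eqref{eq:main} for an arbitrary pair of reflections. No result from these papers is assumed below.

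Sections \ref{sec:prelim} and \ref{sec:walk} contain the definitions. In Section \ref{sec:pst}, we prove \eqref{eq:main} and then the theorem on perfect state transfer to which it is applied in \cite{GS}. Section \ref{sec:periodic} treats periodic maps. We end in Section \ref{sec:further} with an example on vertices of different degrees.

\section{Preliminaries}\label{sec:prelim}

Let $V \in \cx^{k\times m}$ and $W \in \cx^{k \times n}$ satisfy $V^*V = I$ and $W^*W = I$. The \textsl{reflection through} a subspace fixes that subspace and negates its orthogonal complement. The reflections through $\col(W)$ and $\col(V)$ are
\[
R = 2WW^* - I \quad\text{and}\quad S = 2VV^* - I.
\]
The \textsl{two-reflection walk} has transition matrix $U = RS$, and we put $B_t = V^*U^tV$ for all $t \in \ints$. As $R^2 = S^2 = I$, we have $SUS = SR = U^{-1}$. Conjugation respects powers, so $S$ reverses time:
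\begin{equation}\label{eq:reverse}
SU^tS = U^{-t} \qquad (t \in \ints).
\end{equation}

For $t \in \ints_{\geq 0}$, the \textsl{Chebyshev polynomial} $T_t$ is defined by $T_t(\cos\theta) = \cos t\theta$. With $z = e^{i\theta}$, this reads
\begin{equation}\label{eq:def}
T_t\left(\frac{z+z^{-1}}{2}\right) = \frac{z^t + z^{-t}}{2}.
\end{equation}
Laurent polynomials that agree on the unit circle are equal, so any invertible matrix may be substituted for $z$.

\section{Vertex-face quantum walk}\label{sec:walk}

Our proofs apply to every two-reflection walk. Here we describe the case that is studied in \cite{GS}.

An \textsl{orientable map} $X$ is a connected graph, possibly with loops and parallel edges, that is cellularly embedded in a closed orientable surface. Each edge gives two opposite arcs. Each arc has a tail and lies on the clockwise boundary walk of exactly one face. Let $\Nhat$ have one column for each vertex, namely the normalized characteristic vector of the arcs with that tail. Let $\Mhat$ have one column for each face, namely the normalized characteristic vector of the arcs of that face. The \textsl{vertex-face walk} is the two-reflection walk with $V = \Nhat$ and $W = \Mhat$. Thus $m$ counts the vertices and $n$ counts the faces.

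In any two-reflection walk, we call the column indices of $V$ \textsl{vertices} and write $\phi_u = V\Ze_u$. For distinct vertices $u$ and $v$, there is \textsl{perfect state transfer} from $u$ to $v$, or \textsl{$uv$-PST}, at time $\tau \in \ints_{>0}$ if
\begin{equation}\label{eq:pst}
U^\tau \phi_u = \phi_v.
\end{equation}
The walk is \textsl{periodic at $u$} at time $\tau$ if $U^\tau\phi_u = \phi_u$, and \textsl{periodic} at time $\tau$ if $U^\tau V = V$.

Equation \eqref{eq:pst} is the definition adopted in \cite[Section 4]{GS}, where $u$ and $v$ are taken to have the same degree $d$. For such vertices it is equivalent to ask only that $U^\tau\phi_u$ be supported on the arcs with tail $v$. Indeed, $U$ is unitary and fixes the all-ones vector, so it preserves both the norm and the sum of the entries of a vector. By Cauchy--Schwarz, a unit vector that is supported on $d$ arcs and has sum $\sqrt d$ equals $1/\sqrt d$ on each of them.

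\section{Perfect state transfer}\label{sec:pst}

We begin with the main theorem, for an arbitrary two-reflection walk.

\begin{theorem}[{\cite[Theorem 4.1]{GS}}]\label{thm:cheb}
The identity $B_t = T_t(B_1)$ holds for every $t \in \ints_{\geq 0}$.
\end{theorem}

\begin{proof}
Extend the columns of $V$ to an orthonormal basis of $\cx^k$. In this basis, $S = \left[\begin{smallmatrix} I & 0 \\ 0 & -I\end{smallmatrix}\right]$ and $B_t$ is the upper left block of $U^t$. Thus $U^{-t} = SU^tS$ is $U^t$ with its off-diagonal blocks negated, and
\begin{equation}\label{eq:block}
\frac{U^t + U^{-t}}{2} = \bmat{B_t & 0 \\ 0 & *} \qquad (t \in \ints).
\end{equation}
Now put $z = U$ in \eqref{eq:def}. A polynomial acts on a block diagonal matrix block by block, so the upper left blocks of the two sides are $T_t(B_1)$ and $B_t$.
\end{proof}

Other identities for cosines pass to the matrices $B_t$ in the same way. The recurrence on which the earlier proofs rest is the case $t=1$ of part (iii) below.

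\begin{corollary}\label{cor:cos}
For all $s,t,d \in \ints$ and $\ell \in \ints_{\geq 0}$,
\begin{enumerate}[(i)]
\item $B_t$ is Hermitian;
\item $B_{\ell d} = T_\ell(B_d)$; and
\item $2B_sB_t = B_{s+t} + B_{s-t}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The left side of \eqref{eq:block} is Hermitian because $U$ is unitary, which gives (i). For (ii), take upper left blocks in \eqref{eq:def} with $z = U^d$. For (iii), take upper left blocks in
\[
(U^s + U^{-s})(U^t + U^{-t}) = (U^{s+t} + U^{-s-t}) + (U^{s-t} + U^{t-s}). \qedhere
\]
\end{proof}

We turn to state transfer. Vertices $u$ and $v$ are \textsl{strongly cospectral} with respect to a Hermitian matrix if $E\Ze_u = \pm E\Ze_v$ for each of its spectral projections $E$. In the next theorem, the first three parts need only time reversal. For the last part we follow \cite[Corollary 4.3]{GS}.

\begin{theorem}[{\cite[Theorem 4.5]{GS}}]\label{thm:pst}
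Suppose that a two-reflection walk, such as the vertex-face walk on a map, has $uv$-PST at time $\tau$. Then
\begin{enumerate}[(i)]
\item it has $vu$-PST at time $\tau$;
\item it is periodic at $u$ and at $v$ at time $2\tau$;
\item if it has $uw$-PST at some time, then $w = v$; and
\item for each divisor $d$ of $\tau$, the vertices $u$ and $v$ are strongly cospectral with respect to $B_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The reflection $S$ fixes $\phi_u$ and $\phi_v$. By \eqref{eq:reverse}, applying it to $U^\tau\phi_u = \phi_v$ gives $U^{-\tau}\phi_u = \phi_v$. This is (i), and (ii) follows.

The integers $t$ with $U^t\phi_u = \phi_u$ form a subgroup $p\ints$ that contains $2\tau$ but not $\tau$. Hence we may take $p>0$, and $\tau$ is an odd multiple of the integer $p/2$. So $\phi_v = U^{p/2}\phi_u$. The right side depends only on $u$, which proves (iii).

For (iv), let $E$ be the projection onto the $\theta$-eigenspace of $B_d$. By Corollary \ref{cor:cos}, we have $EB_\tau = cE$ with $c = T_{\tau/d}(\theta)$. By the hypothesis and (i), the matrix $B_\tau$ exchanges $\Ze_u$ and $\Ze_v$. Therefore $E\Ze_v = cE\Ze_u$ and $E\Ze_u = cE\Ze_v$, so either both vectors vanish or $c = \pm1$.
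\end{proof}

\section{Periodic maps}\label{sec:periodic}

Time reversal also determines when periodicity forces $U^\tau = I$. Like Guo and Schmeits, we compare the reflections $U^\tau S$ and $S$. They do so by a trace computation, whereas \eqref{eq:reverse} gives the fixed space of $U^\tau S$ explicitly. For a map, the condition $m = n$ below says that there are as many vertices as faces.

\begin{theorem}[{\cite[Theorem 5.2]{GS}}]\label{thm:periodic}
Let $\tau \in \ints_{>0}$. A two-reflection walk has $U^\tau = I$ if and only if it is periodic at time $\tau$ and, in addition, $\tau$ is even or $m = n$. In particular, periodicity at time $\tau$ implies $U^{2\tau} = I$.
\end{theorem}

\begin{proof}
Let $j = \lfloor \tau/2 \rfloor$. From \eqref{eq:reverse} and $US = R$, we obtain
\[
U^\tau S = U^{\tau-j}SU^{-j} =
\begin{cases}
U^jSU^{-j} & \text{if $\tau$ is even;}\\
U^jRU^{-j} & \text{if $\tau$ is odd.}
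\end{cases}
\]
So $U^\tau S$ is the reflection through $\cL$, where $\cL = U^j\col(V)$ for even $\tau$ and $\cL = U^j\col(W)$ for odd $\tau$. Since $SV = V$, periodicity at time $\tau$ means that $\col(V) \subseteq \cL$. The equation $U^\tau = I$, or $U^\tau S = S$, means that $\col(V) = \cL$. Comparing dimensions gives the first claim. A walk that is periodic at time $\tau$ is also periodic at the even time $2\tau$, which gives the second.
\end{proof}

\section{Further directions and open problems}\label{sec:further}

Guo and Schmeits \cite[Section 9]{GS} ask whether, in a vertex-face walk, $U^\tau\phi_u$ can be supported on the arcs of a vertex $v$ whose degree differs from that of $u$. It can, and Theorem \ref{thm:pst}(i) fails for this wider notion of transfer. Their restriction to equal degrees is therefore necessary.

Start with the map on the torus that has one vertex $u$, two loops and one face. Subdivide one loop with a vertex $v$, and attach two loops at $v$, each bounding a face of degree $1$. Now $u$ has degree $4$ and $v$ has degree $6$. The remaining face has eight arcs: all four with tail $u$, and four with tail $v$. The vector $2\Mhat\Mhat^T\phi_u$ equals $1/2$ on these eight arcs and vanishes elsewhere. Hence
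\[
U\phi_u = 2\Mhat\Mhat^T\phi_u - \phi_u
\]
is supported on arcs with tail $v$. There is no transfer back at any time, since the entries of $U^t\phi_v$ sum to $\sqrt6$, while the sum of a unit vector supported on four arcs has modulus at most $2$.

This example uses loops and parallel edges, and we do not know whether they can be avoided.

\begin{openprob}
Is there an orientable map of a simple graph, with vertices $u$ and $v$ of different degrees, such that $U^\tau\phi_u$ is supported on the arcs with tail $v$ for some $\tau > 0$?
\end{openprob}

\end{document}
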